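\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\DeclareMathOperator{\Var}{Var}
\begin{document}
\title{GCD sums by repeated Cauchy--Schwarz}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Bloom and Walker bounded GCD sums in terms of the multiplicative energy of their coefficients, using moments of a random zeta function. We give a short elementary proof, based on the Cauchy--Schwarz inequality and the fact that, when a product of rationals equals $1$, no prime occurs in exactly one factor. We also recover their additive energy criterion for the metric poissonian property without Fourier analysis or the Szemer\'edi--Trotter theorem, and show that any exponent greater than $7$ is admissible in it.
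\end{abstract}
\maketitle

\section{Introduction}
Write $(a,b)$ for the greatest common divisor of $a,b\in\mathbb N$. The \emph{GCD sums} and the \emph{multiplicative energy} of a finitely supported function $f:\mathbb N\to\mathbb C$ are
\[
S_\alpha(f)=\sum_{a,b}f(a)\overline{f(b)}\frac{(a,b)^{2\alpha}}{(ab)^\alpha},
\qquad
E^\times(f)=\sum_{ab=cd}f(a)f(b)\overline{f(c)f(d)}.
\]
Bounds for $S_\alpha(f)$ in terms of the size of the support go back to G\'al \cite{G49}; see \cite{ABS15,LR17} for the range $1/2<\alpha\leq1$. The endpoint $\alpha=1/2$ is the one needed for pair correlation problems. There one has the following result of Bondarenko and Seip, refined in \cite{BT19}, which we quote only for comparison.

\begin{Theorem}[\cite{BS15}]
If $f$ is supported on $N$ integers and $N$ is large, then
\[
S_{1/2}(f)\leq\exp\Big(O\Big(\sqrt{\frac{\log N\log\log\log N}{\log\log N}}\Big)\Big)\|f\|_2^2 .
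\]
\end{Theorem}

Bloom and Walker \cite[Theorem 2]{BW20} found that much more is true when $E^\times(f)$ is small. This note gives a simpler proof of their theorem, in the following form.

\begin{Theorem}\label{main}
Suppose that $f:\mathbb N\to\mathbb C$ is finitely supported and that $E^\times(f)\leq K\|f\|_2^4$, where $K>3$.
\begin{enumerate}
\item[(i)] We have $S_1(f)\ll(\log\log K)^2\|f\|_2^2$.
\item[(ii)] If $1/2<\alpha<1$, then
\[
S_\alpha(f)\ll\exp\big(O_\alpha((\log K)^{1-\alpha}(\log\log K)^{-\alpha})\big)\|f\|_2^2 .
\]
\item[(iii)] If $M\geq3$ satisfies $\|f\|_1\leq M\|f\|_2$ and $K\geq\log M$, then
\[
S_{1/2}(f)\ll(\log M)^{-1}\exp\big(O((\log K\log\log M)^{1/2})\big)\|f\|_2^2 .
\]
\end{enumerate}
\end{Theorem}

In \cite{BW20} the exponent in (i) is $O(1)$, and (iii) is written with $M=\|f\|_1$. We may make that choice whenever $\|f\|_2\geq1$, and so for every non-zero integer-valued $f$. Some such normalisation has to be understood in \cite{BW20}, since otherwise the bound can be violated by rescaling $f$ (see Section \ref{final}).

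The proof in \cite{BW20} follows Lewko and Radziwi\l\l\ \cite{LR17}. It writes $S_\alpha(f)$ as an expectation involving a random Euler product, and splits according to the size of that product. It then imports the moment estimates of \cite[Lemma 6]{LR17}, which come from approximating the local factors by Bessel functions, and reaches $\alpha=1/2$ by interpolation. Shkredov \cite[Section 3]{Sh20} replaced the splitting by H\"older's inequality, and Bera and Malavika \cite{BM25} made the constants explicit. Both retain the random product and its moments.

We use none of these steps. Repeated Cauchy--Schwarz bounds the GCD sum by a weighted count of solutions of $q_1\cdots q_m=1$ in positive rationals. To estimate this count we need only observe that no prime can occur in exactly one $q_i$. The outcome is a single inequality, \eqref{master} below, which is valid at $\alpha=1/2$ itself and contains all three parts of Theorem \ref{main}.

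For the applications, let $A\subset\mathbb N$ have $N\geq3$ elements, and put
\[
r(n)=|\{(a,b)\in A^2:a-b=n\}|,\qquad E(A)=\sum_{n\in\mathbb Z}r(n)^2 .
\]
Let $r_+$ be the restriction of $r$ to $\mathbb N$. Apart from the constant, the next bound is due to Roche-Newton and Rudnev \cite{RNR15}.

\begin{Theorem}\label{energy}
We have $E^\times(r_+)\leq4N^6\log(2N)$.
\end{Theorem}

The proof in \cite{BW20}, taken from Murphy, Roche-Newton and Shkredov \cite{MRNS15}, uses the Szemer\'edi--Trotter theorem and two dyadic decompositions. In Section \ref{sumproduct} we replace it by a direct count. Theorems \ref{main} and \ref{energy} combine as in \cite{BW20}.

\begin{Theorem}\label{half}
With $\Delta=N^3/E(A)$,
\[
S_{1/2}(r_+)\ll(\log N)^{O(1)}\exp\big(O((\log\Delta\log\log N)^{1/2})\big)E(A).
\]
\end{Theorem}
\begin{proof}
We have $\Delta\geq1$, $\|r_+\|_1=\binom N2$ and $\|r_+\|_2^2\geq\binom N2\geq N^2/4$. Since $E(A)=N^2+2\|r_+\|_2^2$, it follows that $\|r_+\|_2^2\leq E(A)\leq6\|r_+\|_2^2$. By Theorem \ref{energy}, we may therefore take $K=144\Delta^2\log(2N)$ and $M=N^2$ in Theorem \ref{main}(iii).
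\end{proof}

This estimate controls the pair correlations of dilated integer sequences.

\begin{Definition}
Let $A_N$ consist of the first $N$ terms of a strictly increasing sequence $\mathcal A$ of natural numbers, and set
\[
F(\theta,s,N)=\frac1N\big|\{(a,b)\in A_N^2:a\neq b,\ \|\theta(a-b)\|\leq s/N\}\big| .
\]
The sequence is \emph{metric poissonian} if almost every $\theta\in\mathbb R/\mathbb Z$ satisfies $\lim_{N\to\infty}F(\theta,s,N)=2s$ for every $s>0$.
\end{Definition}

Aistleitner, Larcher and Lewko \cite{ALL17} showed that a power saving in $E(A_N)$ implies this property. Bloom and Walker reduced the saving to a power of a logarithm.

\begin{Theorem}\label{poisson}
If $C$ is a sufficiently large absolute constant, then every $\mathcal A$ with $E(A_N)\ll N^3(\log N)^{-C}$ is metric poissonian.
\end{Theorem}

We prove this in Section \ref{proofs}. Bera and Malavika \cite{BM25} showed that $C=14.71$ is admissible, and a short further computation in Section \ref{final} gives every $C>7$. We also recover the following consequence from \cite{BW20}.

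\begin{Corollary}
Every strictly increasing sequence of squares is metric poissonian.
\end{Corollary}
\begin{proof}
By Sanders \cite[Theorem 11.7]{S12}, any $N$ squares have additive energy $O(N^3\exp(-c(\log N)^{c'}))$, with $c,c'>0$ absolute. So Theorem \ref{poisson} applies.
\end{proof}

\textbf{Notation}: We write $\|f\|_1=\sum|f(a)|$ and $\|f\|_2^2=\sum|f(a)|^2$, while $\|\theta\|$ is the distance from $\theta$ to the nearest integer. The letter $p$ denotes a prime, and $q$ an element of the multiplicative group $\mathbb Q^+$ of positive rationals. Implied constants are absolute unless a subscript indicates otherwise, except that they may depend on $\mathcal A$.

\section{Proofs}\label{proofs}
Fix a finitely supported $f\neq0$, and let $R(q)=\sum_{a/b=q}f(a)\overline{f(b)}$. Since $a/b=c/d$ means $ad=bc$,
\begin{equation}\label{ratio}
\sum_q|R(q)|^2=E^\times(f).
\end{equation}
For a finitely supported weight $w:\mathbb Q^+\to[0,\infty)$, define
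\[
Q(w)=\sum_{a,b}f(a)\overline{f(b)}w(a/b),\qquad
w_k(q)=\sum_{q_1\cdots q_k=q}w(q_1)\cdots w(q_k).
\]
The following iteration is a standard device in additive combinatorics. For instance, a version for sets is applied to an incidence problem in \cite[Section 4]{Sh20}.

\begin{Lemma}\label{cs}
If $w(q)=w(1/q)$ for all $q$, and $m\geq2$ is a power of two, then
\[
|Q(w)|^m\leq\|f\|_2^{2m-4}E^\times(f)\,w_m(1).
\]
\end{Lemma}
\begin{proof}
By homogeneity we may assume that $\|f\|_2=1$. Note that $w_k(q)=w_k(1/q)$. Applying Cauchy--Schwarz in $b$, and then extending the range of $b$ to $\mathbb Q^+$, gives
\[
|Q(w_k)|^2\leq\sum_q\Big|\sum_af(a)w_k(a/q)\Big|^2
=\sum_{a,b}f(a)\overline{f(b)}\sum_qw_k(a/q)w_k(q/b)=Q(w_{2k}).
\]
Iterating this, and then using Cauchy--Schwarz and \eqref{ratio}, we get
\[
|Q(w)|^m\leq|Q(w_{m/2})|^2=\Big|\sum_qR(q)w_{m/2}(q)\Big|^2
\leq E^\times(f)\sum_qw_{m/2}(q)^2 .
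\]
The last sum equals $\sum_qw_{m/2}(q)w_{m/2}(1/q)=w_m(1)$.
\end{proof}

The only facts about primes that we need are Mertens' estimate $\sum_{p\leq y}1/p=\log\log y+O(1)$ and, for $1/2<\alpha<1$,
\begin{equation}\label{cheb}
\sum_{p\leq y}p^{-\alpha}\ll_\alpha\frac{y^{1-\alpha}}{\log y},\qquad
\sum_{p>y}p^{-2\alpha}\ll_\alpha\frac{y^{1-2\alpha}}{\log y}.
\end{equation}
These hold for $y\geq2$, and \eqref{cheb} follows by partial summation from Chebyshev's bound $\pi(y)\ll y/\log y$.

\begin{proof}[Proof of Theorem \ref{main}]
Normalise so that $\|f\|_2=1$, and let $1/2\leq\alpha\leq1$. For $q=\prod_pp^{j_p}$ put $H(q)=\prod_pp^{|j_p|}$, so that $H(a/b)=ab/(a,b)^2$. Given $x\geq1$, let $w(q)=H(q)^{-\alpha}$ if $H(q)\leq x$, and $w(q)=0$ otherwise. Then
\begin{equation}\label{trunc}
|S_\alpha(f)-Q(w)|\leq x^{-\alpha}\|f\|_1^2 .
\end{equation}
Reading the equation $q_1\cdots q_m=1$ one prime at a time, we have
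\[
w_m(1)\leq\prod_{p\leq x}\ \sum_{\substack{j_1,\dots,j_m\in\mathbb Z\\ j_1+\dots+j_m=0}}p^{-\alpha(|j_1|+\dots+|j_m|)} .
\]
Put
\[
c_p=\sum_{j\neq0}p^{-\alpha|j|}=\frac2{p^\alpha-1}\leq7p^{-\alpha}.
\]
Without the condition $j_1+\dots+j_m=0$, the inner sum would be $(1+c_p)^m$. The tuples with exactly one non-zero entry contribute $mc_p$ to this total, and they all violate the condition. So the inner sum is at most
\[
(1+c_p)^m-mc_p\leq e^{mc_p}-mc_p\leq\exp\big(\min(mc_p,m^2c_p^2)\big),
\]
where we used $e^u\leq1+u+u^2$ for $0\leq u\leq1$. Given any real $\lambda\geq1$, let $m$ be the power of two in $(\lambda,2\lambda]$. Lemma \ref{cs} and \eqref{trunc} now give
\begin{equation}\label{master}
|S_\alpha(f)|\leq\exp\Big(\frac{\log K}{\lambda}+\sum_{p\leq x}\min(c_p,2\lambda c_p^2)\Big)+x^{-\alpha}\|f\|_1^2 .
\end{equation}

All that is left is to choose $\lambda$ and $x$. In (i) and (ii) we let $x\to\infty$. There we may also assume that $K\geq16$, since increasing $K$ to $16$ affects only the constants.

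For (i), take $\lambda=\log K$. The exponent in \eqref{master} is at most
\[
1+\sum_{p\leq\lambda}\frac2{p-1}+\sum_{n>\lambda}\frac{8\lambda}{(n-1)^2}=2\log\log\lambda+O(1),
\]
so $S_1(f)\ll(\log\log K)^2$.

For (ii), take $y=\log K\log\log K$ and $\lambda=y^\alpha$. Bound the minimum by $c_p$ when $p\leq y$, and by $2\lambda c_p^2$ when $p>y$. By \eqref{cheb} the exponent is
\[
\ll_\alpha\frac{\log K}{y^\alpha}+\frac{y^{1-\alpha}}{\log y}\ll(\log K)^{1-\alpha}(\log\log K)^{-\alpha}.
\]

For (iii), take $x=M^4$ and $\lambda=(\log K/\log\log M)^{1/2}\geq1$. The last term of \eqref{master} is at most $1$, and the exponent is
\[
\ll\frac{\log K}\lambda+\lambda\sum_{p\leq M^4}\frac1p\ll T,
\qquad\text{where }T=(\log K\log\log M)^{1/2}.
\]
Hence $S_{1/2}(f)\ll e^{O(T)}$. Since $\log M\leq e^T$, we gain the factor $(\log M)^{-1}$ by increasing the constant in $O(T)$ by one.
\end{proof}

For Theorem \ref{poisson} we need the variance of $F$ with respect to Lebesgue measure $\mu$ on $\mathbb R/\mathbb Z$. In place of the Fourier-analytic bound \cite[Lemma 3]{ALL17}, we use an overlap estimate of a kind that is classical in metric Diophantine approximation (compare \cite{H98}).

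\begin{Lemma}\label{variance}
Let $N\geq2s$, and let $r$ be the representation function of $A_N$. Then $F(\cdot,s,N)$ has mean $2s(1-1/N)$, and
\[
\Var F(\cdot,s,N)\leq\frac{8s}{N^3}\sum_{a,b\geq1}r(a)r(b)\frac{(a,b)}{\max(a,b)}\leq\frac{8s}{N^3}S_{1/2}(r_+).
\]
\end{Lemma}
\begin{proof}
Let $\delta=s/N$ and $B_n=\{\theta:\|n\theta\|\leq\delta\}$. Then $\mu(B_n)=2\delta$ and $F=\frac2N\sum_{n\geq1}r(n)1_{B_n}$, which gives the mean.

Suppose that $a\leq b$, and write $a/b=u/v$ in lowest terms. Multiplication by $(a,b)$ preserves $\mu$, and $B_v$ is invariant under translation by $1/v$. Therefore
\[
\mu(B_a\cap B_b)=\mu(B_u\cap B_v)=\int_{B_v}\frac1v\sum_{j=0}^{v-1}1_{B_u}(\theta+j/v)\,d\theta\leq2\delta\Big(2\delta+\frac1v\Big),
\]
because at most $2\delta v+1$ of the $v$ equally spaced points $u\theta+uj/v$ lie in an arc of length $2\delta$. So the covariance of $1_{B_a}$ and $1_{B_b}$ is at most $2\delta/v=2\delta(a,b)/\max(a,b)$. Now sum over $a$ and $b$.
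\end{proof}

\begin{proof}[Proof of Theorem \ref{poisson}]
Put $\Delta=N^3/E(A_N)\gg(\log N)^C$. By Lemma \ref{variance}, Theorem \ref{half} and the AM--GM inequality, the variance is $\ll_s\Delta^{-1/2}(\log N)^{O(1)}$. Thus, if $C$ is large enough, there is a $\gamma>1$ such that
\begin{equation}\label{decay}
\Var F(\cdot,s,N)\ll_s(\log N)^{-\gamma}.
\end{equation}
We finish with the usual subsequence argument, as in \cite{ALL17,BW20}. Fix $\beta\in(1/\gamma,1)$ and let $N_j=\lceil\exp(j^\beta)\rceil$, so that $N_{j+1}/N_j\to1$. The variances are summable along $N_j$. By Chebyshev's inequality and the Borel--Cantelli lemma, almost every $\theta$ therefore satisfies $F(\theta,s,N_j)\to2s$ for all rational $s>0$.

Fix such a $\theta$, a real $s>0$, and rationals $0<s'<s<s''$. If $j$ is large and $N_j\leq N\leq N_{j+1}$, then $s'/N_j\leq s/N\leq s''/N_{j+1}$, and so
\[
N_jF(\theta,s',N_j)\leq NF(\theta,s,N)\leq N_{j+1}F(\theta,s'',N_{j+1}).
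\]
Hence all limit points of $F(\theta,s,N)$ lie in $[2s',2s'']$. Letting $s',s''\to s$ completes the proof.
\end{proof}

\section{Sum-product estimates}\label{sumproduct}
We reduce Theorem \ref{energy} to the bound $O(N^4\log N)$ for collinear triples in $A\times A$, which Elekes and Ruzsa \cite{ER03} deduced from the Szemer\'edi--Trotter theorem. On a Cartesian product one can use instead the fact that consecutive points of a rich line are usually close in rank. This idea comes from work of Solymosi; see Solymosi and Tardos \cite{ST07}. Weighting each pair of points by the inverse square of its distance in rank lets us treat all lines at once.

\begin{proof}[Proof of Theorem \ref{energy}]
Let $\ell$ range over the lines of positive slope that contain at least two points of $A\times A$, and let $k_\ell+1$ be the number of such points on $\ell$. For $f=r_+$, the quantity $R(q)$ counts the unordered pairs of points of $A\times A$ that span a line of slope $q$. Since $\binom{k+1}2\leq k^2$ and parallel lines are disjoint,
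\[
R(q)^2\leq\Big(\sum_{\ell\text{ of slope }q}k_\ell^2\Big)^2
\leq\Big(\sum_{\ell\text{ of slope }q}k_\ell\Big)\Big(\sum_{\ell\text{ of slope }q}k_\ell^3\Big)
\leq N^2\sum_{\ell\text{ of slope }q}k_\ell^3 .
\]
By \eqref{ratio}, it follows that $E^\times(r_+)\leq N^2\sum_\ell k_\ell^3$.

Write $A=\{a_1<\dots<a_N\}$. For $i<i'$ and $j<j'$, define the \emph{gap} between $(a_i,a_j)$ and $(a_{i'},a_{j'})$ to be $(i'-i)+(j'-j)$. The gaps $d_1,\dots,d_{k_\ell}$ between consecutive points of $\ell$ have sum at most $2N$. By the convexity of $d\mapsto d^{-2}$,
\[
k_\ell^3\leq4N^2\big(d_1^{-2}+\dots+d_{k_\ell}^{-2}\big).
\]
Each pair of points lies on only one line, and at most $N^2d$ pairs have gap $d$. Therefore
\[
\sum_\ell k_\ell^3\leq4N^2\sum_{d=2}^{2N}\frac{N^2d}{d^2}\leq4N^4\log(2N).\qedhere
\]
\end{proof}

If $k,l,m,n$ are allowed to range over all of $\mathbb Z$, accounting for signs and zeros gives $\sum_{kl=mn}r(k)r(l)r(m)r(n)\leq8E^\times(r_+)+4N^6$, which is again $O(N^6\log N)$.

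\section{Final remarks}\label{final}
We first show that Theorem \ref{poisson} holds for every $C>7$. For coprime $u,v\leq N^2$ let $w(u/v)=1/\max(u,v)$, and let $w$ vanish elsewhere. We claim that
\begin{equation}\label{nine}
w_4(1)\ll(\log N)^9 .
\end{equation}
We use a familiar parametrisation (compare \cite{VW95}). Suppose that $q_1q_2q_3q_4=1$, where $q_i=u_i/v_i$ is in lowest terms and $u_i,v_i\leq N^2$. Matching the prime factors of $u_1u_2u_3u_4$ with those of $v_1v_2v_3v_4$ gives positive integers $n_{ij}\leq N^2$ with $u_i=\prod_jn_{ij}$ and $v_j=\prod_in_{ij}$. Coprimality forces $n_{ii}=1$. Putting $\phi(t)=\min(t,1/t)^{1/2}\leq1$, we have
\[
\prod_{i=1}^4w(q_i)=\prod_{i=1}^4\frac{\phi(q_i)}{\sqrt{u_iv_i}}\leq\phi(q_1)\phi(q_2)\phi(q_3)\prod_{i\neq j}\frac1{n_{ij}} .
\]
Fix the nine off-diagonal entries other than $n_{14},n_{24},n_{34}$. For $i\leq3$ we then have $q_i=\tau_in_{i4}$ with $\tau_i$ fixed, and
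\[
\sum_{n\geq1}\frac{\phi(\tau n)}n=\tau^{1/2}\sum_{n\leq1/\tau}n^{-1/2}+\tau^{-1/2}\sum_{n>1/\tau}n^{-3/2}\ll1
\]
uniformly in $\tau>0$. Summing over each of the other nine entries costs a factor $O(\log N)$, which proves \eqref{nine}.

Now apply Lemma \ref{cs} with $f=r_+$ and $m=4$. By Theorem \ref{energy} and \eqref{nine},
\[
Q(w)^4\ll E(A_N)^2N^6(\log N)^{10}\ll N^{12}(\log N)^{10-2C}.
\]
The sum over $a,b$ in Lemma \ref{variance} is at most $Q(w)+N^{-2}\|r_+\|_1^2\leq Q(w)+N^2$. So \eqref{decay} holds with $\gamma=(C-5)/2$, which exceeds $1$ when $C>7$. Bloom and Walker conjecture that every $C>1$ is admissible, and our argument does not reach that range.

Finally, we explain why Theorem \ref{main}(iii) involves the ratio $\|f\|_1/\|f\|_2$. Let $\sigma=(\sum_{p\leq z}1/p)^{1/2}$. Put $f(1)=1$ and $f(p)=1/(\sigma\sqrt p)$ for $p\leq z$, and let $f$ vanish elsewhere. On this support $ab=cd$ forces $\{a,b\}=\{c,d\}$, so $E^\times(f)\leq2\|f\|_2^4$. The terms in which exactly one variable equals $1$ show that $S_{1/2}(f)\geq2\sigma=\sigma\|f\|_2^2$. Both inequalities survive when $f$ is rescaled to make $\|f\|_1$ a fixed large constant. If (iii) held with $M=\|f\|_1$ and no normalisation, then taking $K=\log\|f\|_1$ would give $\sigma\ll1$, which fails as $z\to\infty$. This does not affect the applications in \cite{BW20}, where $f$ is integer-valued.

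\end{document}
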